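\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oX}{\overline{X}}
\newcommand{\spn}{\mathrm{sp}}
\DeclareMathOperator{\Pic}{Pic}
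\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\def\geq{\geqslant}
\def\leq{\leqslant}
\numberwithin{equation}{section}

\title[On the variety of $(g-1)$--tangential spaces]{On the variety of $(g-1)$--tangential spaces to a K3 surface of genus $g$ in $\mP^g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset \mP^g$, $g\geq 3$, be a K3 surface of degree $2g-2$ all of whose hyperplane sections are integral. We study the variety $\oX_S$ of linear spaces of codimension two which are everywhere tangent to $S$ and are spanned by their $g-1$ points of contact. For every $g$ we show that: (a) $\oX_S$ is irreducible of dimension $g-1$, it is desingularized by a component of the fixed locus of the Beauville involution, and its singular points admit an exact description; (b) $\oX_S$ is of general type; (c) the Schubert class and the degree of $\oX_S$ in the Grassmannian are given by closed formulae. This answers questions of Ciliberto and Verra, who studied the case $g=4$. In that case the degree is $288$, which corrects their value $152$.
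\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S\subset\mP^g$, with $g\geq 3$, be a smooth, linearly normal, complex K3 surface of degree $2g-2$, with hyperplane bundle $H$. Our only hypothesis on $S$ will be
\begin{equation}\label{eq:hyp}
\text{every curve in $|H|$ is reduced and irreducible.}
\end{equation}
This is an open condition, and it holds if $\Pic(S)=\mZ H$. We write $S[m]$ for the Hilbert scheme of subschemes of length $m$ of $S$, and $\mG=\mG(g-2,g)$ for the Grassmannian of linear spaces of codimension two in $\mP^g$.

A general $Z\in S[g-1]$ spans a space $\pi\in\mG$, and the scheme residual to $Z$ in $\pi\cap S$ has again length $g-1$. This defines the birational \emph{Beauville involution} of $S[g-1]$ (see \cite{Be}). We call $\pi\in\mG$ \emph{$(g-1)$--tangential} to $S$ if $\pi\cap S$ is supported at $g-1$ points, has length two at each of them, and these points span $\pi$. The points of contact then form a fixed point of the involution. We denote by $\oX_S\subset \mG$ the closure of the set of $(g-1)$--tangential spaces.

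For $g=3$ this is the classical surface of bitangents to a quartic, which is smooth, of degree $40$ and of general type (see \cite{We}). The case $g=4$ is the subject of the paper \cite{CV} by Ciliberto and Verra. For $S$ general of genus $4$ they prove that $\oX_S$ is an irreducible threefold, smooth away from a scheme of length $210$ at whose points the multiplicity is at most $2$, and they state that its degree is $152$. They expect it to be of general type. For $g\geq5$ they leave open the irreducibility, the singular locus, the degree and the birational structure of $\oX_S$. Here we deal with these problems in every genus.

In \S\ref{sec:fixed} we consider the smooth variety $W$ of pairs $(Z,\pi)\in S[g-1]\times \mG$ with $Z\subset\pi$, on which the involution is regular. Its fixed locus is a disjoint union $X_S\sqcup Y_S$, where $X_S$ consists of the fixed pairs such that the span of $Z$ has even codimension in $\pi$. Unlike \cite{CV}, we distinguish $X_S$ from its image in $\mG$. In \S\ref{sec:irr} we prove the following (Theorems \ref{thm:irr} and \ref{thm:local}, Corollary \ref{cor:gt}).
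\begin{enumerate}
\item[(a)] \emph{$X_S$ is smooth, irreducible, of dimension $g-1$, and maps birationally onto $\oX_S$. For $(Z,\pi)\in X_S$, the variety $\oX_S$ is smooth at $\pi$ if and only if $Z$ is a local complete intersection and the general hyperplane section of $S$ through $\pi$ has geometric genus at least $g-1$.}
\item[(b)] \emph{$X_S$ is of general type. If $g\leq 8$, its canonical class is ample and numerically equivalent to three times the Pl\"ucker class.}
\end{enumerate}
In \S\ref{sec:degree} we find all the Schubert coefficients of $\oX_S$ (Theorem \ref{thm:deg}), and we deduce:
\begin{enumerate}
\item[(c)] \emph{In the Pl\"ucker embedding of $\mG$ one has}
\begin{equation}\label{eq:degree}
\deg(\oX_S)=2^{g-2}\left[\binom{2g-1}{g}+\sum_{i=0}^{g-1}\frac{2^{g-1-i}}{i+1}\binom{g-1}{i}\binom{2i}{i}\right].
\end{equation}
\end{enumerate}
For $g=3,4,5,6$ this gives $40$, $288$, $2208$, $17856$. So the value $152$ in \cite{CV} is not correct. In Remark \ref{rmk:152} we explain how $288$ follows in two independent ways, and we point out an error in the computation of \cite{CV}.

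To prove (c) we compute the difference and the sum of the classes of $X_S$ and $Y_S$ in $\mG$. The difference comes from the Lefschetz fixed point formula for the projection $W\to\mG$. The sum is an integral over $S[g-1]$, which we determine from the universality theorem of \cite{EGL} and from vanishings on K3 surfaces of other genera. This last strategy was used for Segre classes by Voisin \cite{Vo} and by Marian, Oprea and Pandharipande \cite{MOP}. Signed classes of theta--characteristics, analogous to our difference, have been computed on the moduli space of curves by other means in \cite{HPS}.

The variety $W$ appears in Markman's work \cite{Ma} as a space of coherent systems. The irreducibility in (a) rests on a monodromy theorem of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1}. The factor $3$ in (b) also occurs in their results \cite{FMOS2} on regular antisymplectic involutions of hyperk\"ahler manifolds. For $g\geq 9$ we give the canonical class of $X_S$, but we do not compute its volume.

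\section{The fixed locus of the Beauville involution}\label{sec:fixed}

\subsection{Resolving the involution}\label{ssec:W}
We set $n=g-1$ and $V=H^0(S,H)$. We identify $\pi\in\mG$ with the $2$--dimensional space $U_\pi\subset V$ of its equations, so that $\dim\mG=2n$. Let $\sU$ and $\sQ=(V\otimes\sO_\mG)/\sU$ be the tautological bundles, and let $h=c_1(\sQ)$ be the Pl\"ucker class. We often omit pull--backs from the notation.

By \eqref{eq:hyp}, each scheme $B_\pi=\pi\cap S$ is finite of length $2n$. These schemes form a flat family $\rho:\sB\to\mG$, with $\omega_\rho=\sO_\sB(2H)\otimes\det\sU^\vee$. The trace map gives a non--degenerate symmetric pairing
$$
\sA\otimes\sA\longrightarrow\det\sU,\qquad\text{where } \sA=\rho_*\sO_\sB(H),
$$
for which multiplication by sections of $\sO_\sB$ is self--adjoint. The Koszul complex of $B_\pi$ shows that $H^0(I_{B_\pi}(H))=U_\pi$ and that the trace vanishes on the image of $H^0(S,2H)$. Hence $\sQ$ is a \emph{Lagrangian} subbundle of $\sA$, i.e., it is equal to its own orthogonal.

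A subscheme $Z\subset B_\pi$ corresponds to the submodule $J_Z\subset\sA_\pi$ of sections vanishing on it. One has $J_Z^\perp=J_{Z'}$, where $Z'$ is the \emph{linked} scheme, with ideal $(I_{B_\pi}:I_Z)$. The cycles of $Z$ and $Z'$ add up to that of $B_\pi$. All this works in flat families. Therefore
$$
W=\{(Z,\pi)\in S[n]\times\mG:\ Z\subset\pi\}
$$
is a closed subscheme of the relative Grassmannian of $n$--dimensional subspaces of $\sA$, and it carries the involution $\beta(Z,\pi)=(Z',\pi)$. We denote by $\spn:W\to\mG$ the projection and by $\sJ\subset\sA$ the tautological subbundle on $W$. The quotient $\sA/\sJ$ is the tautological bundle $H^{[n]}$, with fibres $H^0(\sO_Z(H))$. So $\lambda=c_1(H^{[n]})$ is $\spn$--ample.

For $(Z,\pi)\in W$ we set
$$
k(Z)=h^1(I_Z(H))=h^0(I_Z(H))-2=\dim(J_Z\cap\sQ_\pi).
$$
This is the codimension in $\pi$ of the span of $Z$. Let $E\subset W$ be the zero scheme of the determinant of $\sQ\to\sA/\sJ$. It is supported where $k>0$.

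The following lemma is known (see \cite{Ma}). We include a proof, which uses Lazarsfeld's argument \cite{La}.

\begin{lem}\label{lem:W}
$W$ is smooth, irreducible, of dimension $2n$ and birational to $S[n]$. One has $E\sim\lambda-h$ and $K_W\sim2E$. Moreover $(k(Z)+1)^2\leq g$ for all $Z\in S[n]$.
\end{lem}

\begin{proof}
Put $I=I_Z(H)$ and $k=k(Z)$, and take the universal extension
$$
0\longrightarrow\Ext^1(I,\sO_S)^\vee\otimes\sO_S\longrightarrow\sE\longrightarrow I\longrightarrow0 .
$$
The sheaf $\sE$ is torsion free, generically generated by its sections, and
$$\Hom(\sE,\sO_S)=\Ext^1(\sE,\sO_S)=0.$$
So every non--zero torsion free quotient of $\sE$ has a determinant which is effective and non--trivial. If $\sE$ were not simple, it would have a non--zero endomorphism with zero determinant. Its image and its cokernel modulo torsion would be two such quotients, and $|H|$ would contain a non--integral curve. Thus $\sE$ is simple. Its Mukai vector is $(k+1,H,k+1)$, so the inequality $\chi(\sE,\sE)\leq2$ reads $(k+1)^2\leq g$.

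Since $\Hom(\sE,I)=\Hom(\sE,\sE)=\mC$, applying $\Hom(-,I)$ to the extension shows that the Yoneda product
\begin{equation}\label{eq:petri}
H^0(I)\otimes\Ext^1(I,\sO_S)\longrightarrow\Ext^1(I,I)
\end{equation}
is injective. Now $W$ is the zero scheme of a section of the rank $2n$ bundle $\sU^\vee\otimes H^{[n]}$ on $S[n]\times\mG$. The cokernel of its differential at $(Z,\pi)$ is the cokernel of
$$
T_ZS[n]=\Ext^1(I,I)\longrightarrow\Hom(U_\pi,H^1(I)).
$$
By Serre duality the transpose of this map is a restriction of \eqref{eq:petri}. So the differential is onto, and $W$ is smooth of pure dimension $2n$. The fibres of $W\to S[n]$ are non--empty Grassmannians, hence $W$ is connected, and this map is an isomorphism where $k=0$. The class of $E$ is clear, and adjunction gives $K_W\sim-(n+2)h+nh+2\lambda$.
\end{proof}

Thus $\beta$ resolves the Beauville involution. For $g=4$, $W$ is the blow--up of $S[3]$ considered in \cite{CV}. We will also need the following bound.

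\begin{lem}\label{lem:mumford}
Let $T\subset\mG$ be an irreducible subvariety such that, for general $\pi\in T$, the support of $B_\pi$ consists of $\ell$ points. Then $\dim T\leq\ell$.
\end{lem}

\begin{proof}
The cycle map $\mG\to\Sym^{2n}S$ is not constant, so it is finite, because $\mG$ has Picard number one. Replace $T$ by an \'etale cover of a smooth open subset, and write the cycle of $B_\pi$ as $\sum_{i=1}^\ell\nu_iz_i(\pi)$, with morphisms $z_i:T\to S$. These cycles are all rationally equivalent. By Mumford's theorem \cite{Mu1} we have $\sum\nu_iz_i^*\omega=0$, where $\omega$ is the symplectic form of $S$. So the quasi--finite map $(z_1,\ldots,z_\ell):T\to S^\ell$ has isotropic image for a symplectic form on $S^\ell$.
\end{proof}

\subsection{Equations for the fixed locus}\label{ssec:eq}
Let $\Sigma$ be any smooth projective surface, let $L$ be a line bundle on it, and let $\sI$ be the universal ideal on $\Sigma[m]\times\Sigma$. Choose a locally free resolution $0\to G_1\to G_0\to\sI\to0$.

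\begin{lem}\label{lem:N}
The sheaf $\bigwedge^2\sI$ is flat over $\Sigma[m]$, with fibres of length $m$, and it is resolved by
$$
0\longrightarrow\Sym^2G_1\longrightarrow G_1\otimes G_0\longrightarrow\textstyle\bigwedge^2G_0 .
$$
\end{lem}

\begin{proof}
The cokernel of this complex is $\bigwedge^2\sI$. Off the universal subscheme, $G_1$ is a subbundle of corank one of $G_0$, so there the complex is exact and has zero cokernel. Its restriction to $\{Z\}\times\Sigma$ is then a complex of length two with homology of finite length. By the acyclicity lemma this restriction is exact in positive degrees. This gives the flatness and the resolution. The length is $m$ when $Z$ is reduced, hence always.
\end{proof}

Accordingly the push--forward of $\bigwedge^2(\sI\otimes L)$ is a vector bundle $\sN_m(L)$ of rank $m$ on $\Sigma[m]$. We write $\sN_m$ for $\sN_m(H)$ on $S[m]$.

Let $W_m\subset S[m]\times\mG$ be the scheme of pairs with $Z\subset\pi$, i.e., the zero scheme of the natural section of $\sU^\vee\otimes H^{[m]}$. On $W_m$ the map $U_\pi\to H^0(I_Z(H))$ induces, by wedge product, a section of $\sN_m\otimes\det\sU^\vee$.

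\begin{lem}\label{lem:zero}
The zero scheme of this section is the subscheme of $W_m$ defined by the condition $Z\subset Z'$. In particular it is empty if $m>n$.
\end{lem}

\begin{proof}
Let $T$ be a noetherian scheme over $W_m$ and let $R$ be a local ring of $T\times S$. Let $I\subset R$ be the ideal of the family of schemes $Z$, with free resolution $0\to G_1\to G_0\to I\to0$. Let $s_0,s_1\in I$ be the equations of the family of schemes $B_\pi$, and lift them to $e_0,e_1\in G_0$. Then $w=s_1e_0-s_0e_1$ lies in $G_1$, and it is the last component of the map from the Koszul complex of $s_0,s_1$ to the resolution of $R/I$. Hence the linked ideal $I'$ is generated by $s_0$, $s_1$ and the coordinates of $w$ in $G_1$ (see \cite{PS}). So $I'\subset I$ if and only if $w\in IG_1$.

On the other hand $I\otimes I=IG_0/IG_1$, and the class of $w$ is $s_0\otimes s_1-s_1\otimes s_0$. In characteristic zero this tensor vanishes if and only if $s_0\wedge s_1=0$ in $\bigwedge^2I$. The last assertion holds because $Z'$ has length $2n-m$.
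\end{proof}

This lemma does not use that $H$ is very ample. It holds as well for a K3 surface of genus $2$ with $\Pic(S)=\mZ H$, where $\mG$ is the Grassmannian of pencils in $|H|$.

\subsection{The fixed locus and its canonical class}
Let $F_S\subset W$ be the fixed scheme of $\beta$. It is smooth, because $W$ is. Its fibre over $\pi\in\mG$ is the scheme of Lagrangian submodules of $\sA_\pi$. The dimension of the intersection of two Lagrangian subbundles has locally constant parity (see \cite{Mu2}). Therefore
$$
F_S=X_S\sqcup Y_S,
$$
where $k$ is even on $X_S$ and odd on $Y_S$. Two Lagrangian submodules $J,J'$ of $\sA_\pi$ give points of the same piece if and only if $\dim J/(J\cap J')$ is even.

\begin{lem}\label{lem:imm}
The map $\spn:F_S\to\mG$ is an immersion at $(Z,\pi)$ if and only if $Z$ is a local complete intersection.
\end{lem}

\begin{proof}
Put $J=J_Z$. A first order deformation of $J$ as a Lagrangian submodule is an $\sO_{B_\pi}$--linear map $J\to\sA_\pi/J=J^\vee$ which is alternating. So the tangent space to the fibre is the dual of $\bigwedge^2_{\sO_{B_\pi}}J$, and it vanishes if and only if $J$ is locally cyclic. Now $J\cong(\sA_\pi/J)^\vee\cong\omega_Z$. So the condition is that $Z$ be Gorenstein, which on a smooth surface means a local complete intersection.
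\end{proof}

\begin{prop}\label{prop:F}
$F_S$ has pure dimension $n$. At the general point $(Z,\pi)$ of each component, $Z$ is reduced and $B_\pi$ has length two at each point of $Z$. In particular $\spn$ is birational from each component onto its image.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zero}, $F_S$ is the zero scheme of a section of a bundle of rank $n$ on $W$. So any component $F'$ has dimension at least $n$. On $F'$ the cycle of $B_\pi$ is twice that of $Z$. Let $\ell$ be the number of its points for general $(Z,\pi)\in F'$. By Lemma \ref{lem:mumford}, $\spn(F')$ has dimension at most $\ell$. The general fibre of $F'\to\spn(F')$ lies in a product of $\ell$ punctual Hilbert schemes. By \cite{Br}, this product is irreducible of dimension $n-\ell$, and its general point is curvilinear.

It follows that $\dim F'=n$ and that the fibre is the whole product. By Lemma \ref{lem:imm} a curvilinear $Z$ is isolated in its fibre. Hence $\ell=n$ and $Z=(B_\pi)_{\rm red}$.
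\end{proof}

\begin{prop}\label{prop:K}
On $F_S$ one has the numerical equivalence
$$
K_{F_S}\equiv 3h+5E=5\lambda-2h .
$$
In particular $K_{F_S}$ is $\spn$--ample.
\end{prop}

\begin{proof}
Let $p:\sZ\to S[n]$ be the universal subscheme. Set $\delta=-c_1(p_*\sO_\sZ)$ and $\mu=p_*(H\cdot[\sZ])$. For a line bundle $M$ on $\sZ$ one has $c_1(p_*M)=-\delta+p_*c_1(M)$. Thus $\lambda=\mu-\delta$.

Restrict to the open set of curvilinear schemes, whose complement has codimension at least two. There $\bigwedge^2\sI=\det(\sI/\sI^2)=\omega_p^{-1}$, since $K_S$ is trivial. From $p_*\omega_p=(p_*\sO_\sZ)^\vee$ we get $p_*c_1(\omega_p)=2\delta$. Hence
$$
c_1(\sN_n)=2\mu-3\delta=3\lambda-\mu .
$$
Over $F_S$ the cycle of $\sB$ is twice that of $\sZ$, and $\rho_*(H\cdot[\sB])=2nh$. So $\mu\equiv nh$ on $F_S$. By Lemma \ref{lem:zero} and Proposition \ref{prop:F}, the normal bundle of $F_S$ in $W$ is $\sN_n\otimes\det\sU^\vee$. Therefore
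$$K_{F_S}\equiv2(\lambda-h)+(3\lambda-\mu)+nh\equiv5\lambda-2h.\qedhere$$
\end{proof}

\section{Irreducibility and local behaviour}\label{sec:irr}

\subsection{Irreducibility and general type}
Let $\sS^-$ be the variety of pairs $(C,\theta)$, with $C\in|H|$ smooth and $\theta$ an odd theta--characteristic on $C$. It is an \'etale cover of degree $2^{g-1}(2^g-1)$ of an open subset of $|H|$. We will use the following result.

\begin{thm}[See \cite{FMOS1}, \S 4]\label{thm:mon}
Under hypothesis \eqref{eq:hyp}, the monodromy of the smooth curves in $|H|$ is transitive on odd theta--characteristics. That is, $\sS^-$ is irreducible.
\end{thm}

Consider the $\mP^1$--bundle over $X_S$
$$
P=\{(Z,\pi,C):\ (Z,\pi)\in X_S,\ C\in\mP(U_\pi)\},
$$
with its projection $\varphi:P\to|H|$.

\begin{lem}\label{lem:fibre}
Each point $(Z,\pi,C)\in P$ lies on a subvariety of $\varphi^{-1}(C)$ of dimension $k(Z)$, along which $k$ is constant.
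\end{lem}

\begin{proof}
Let $s_1\in H^0(\sO_C(H))$ define $B_\pi$ on the integral curve $C$. Put $\theta=I_{Z,C}(H)$, so that $h^0(\theta)=k(Z)+1$. The equality $Z=Z'$ means that $(u,v)\mapsto uv/s_1$ identifies $\theta$ with $\mathcal Hom(\theta,\sO_C(H))$. For $0\neq s\in H^0(\theta)$, the sheaf $(s/s_1)\theta$ is then a subsheaf of $\sO_C(H)$ isomorphic to $\theta$. It defines a subscheme of length $n$ which is linked to itself by the section $s^2/s_1$ of $\sO_C(H)$. We obtain an injective map $\mP(H^0(\theta))\to\varphi^{-1}(C)$, which sends $s_1$ to the given point.
\end{proof}

\begin{thm}\label{thm:irr}
$X_S$ is smooth and irreducible of dimension $g-1$. One has $k=0$ at its general point, and $\spn$ maps $X_S$ birationally onto $\oX_S$. The map $\varphi$ has degree $2^{g-1}(2^g-1)$.
\end{thm}

\begin{proof}
Let $P^\circ\subset P$ be the open set where $C$ is smooth. By Proposition \ref{prop:F} and Bertini's theorem it is dense in $P$. For $C$ smooth, $\varphi^{-1}(C)$ is the set of effective divisors $Z$ with $2Z\in|K_C|$ and $h^0(\sO_C(Z))=k(Z)+1$ odd. So there is a proper surjective map $P^\circ\to\sS^-$, whose fibres are the linear systems $|\theta|$.

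By Theorem \ref{thm:mon}, $P^\circ$ is connected. Being smooth, it is irreducible. Since $\dim P=g=\dim\sS^-$, the general $|\theta|$ is a point, i.e., $k=0$. This also gives the degree of $\varphi$. By Proposition \ref{prop:F}, the general point of $\spn(X_S)$ is a $(g-1)$--tangential space. Conversely, such a space $\pi$ gives the point $((B_\pi)_{\rm red},\pi)$ of $X_S$.
\end{proof}

\begin{cor}\label{cor:gt}
$X_S$ is of general type. If $g\leq 8$, then $X_S\to\oX_S$ is finite and $K_{X_S}\equiv3h$ is ample.
\end{cor}

\begin{proof}
By Theorem \ref{thm:irr}, $h$ is big on $X_S$ and $X_S\not\subset E$. So $K_{X_S}\equiv3h+5E$ is big. If $g\leq8$, then $k\leq1$ by Lemma \ref{lem:W}, and thus $X_S\cap E=\emptyset$. Then $h=\lambda$ is $\spn$--ample on $X_S$, so $\spn$ is finite on $X_S$ and $h$ is ample there.
\end{proof}

\subsection{Local behaviour}
We now determine the singular locus of $\oX_S$.

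\begin{thm}\label{thm:local}
Let $(Z,\pi)\in X_S$, and let $C$ be the section of $S$ by a general hyperplane containing $\pi$. Then $\oX_S$ is smooth at $\pi$ if and only if $Z$ is a local complete intersection and $C$ has geometric genus at least $g-1$.
\end{thm}

\begin{proof}
Let $X_\pi$ be the scheme theoretic fibre of $X_S$ over $\pi$.

\begin{cla}\label{cla:point}
$\oX_S$ is smooth at $\pi$ if and only if $X_\pi$ is one reduced point.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:point}]
If $X_\pi$ is one reduced point, then $X_S\to\mG$ is a closed embedding over a neighbourhood of $\pi$. Conversely, over the smooth locus of $\oX_S$ the relative canonical divisor of the birational map $X_S\to\oX_S$ is effective and exceptional. It is $\spn$--nef by Proposition \ref{prop:K}, so it is zero by the negativity lemma \cite[Lemma 3.39]{KM}. Hence the map is \'etale, and therefore an isomorphism, over that locus.
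\end{proof}

By Lemma \ref{lem:imm} we may now assume that $Z$ is a local complete intersection. We have to decide when $X_\pi$ has only one point. The curve $C$ is smooth off $Z$. We work in the analytic local ring of $S$ at a point $z\in Z$, with maximal ideal $\fm$.

The module $I_Z/I_{B_\pi}\cong\omega_Z$ is cyclic; let $b\in I_Z$ generate it. Then $I_{B_\pi}$ maps onto a line in the $2$--dimensional space $I_Z/\fm I_Z$. So the equation $a$ of the general curve $C$ satisfies $I_Z=(a,b)$. As $Z=Z'$ we have $b^2\in I_{B_\pi}$, and comparing lengths we get
$$
I_Z=(a,b),\qquad I_{B_\pi}=(a,b^2).
$$
A Lagrangian submodule of $\sA_\pi$ amounts to the choice, at each $z$, of an ideal of $\sO_{B_\pi,z}$ equal to its own annihilator. We call such ideals Lagrangian. The next claim holds for any coprime $a,b\in\fm$.

\begin{cla}\label{cla:node}
If the curve $a=0$ is smooth at $z$, then $(b)$ is the only Lagrangian ideal modulo $(a,b^2)$. If it has a node or an ordinary cusp at $z$, there is exactly one more, and it meets $(b)$ in codimension one.
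\end{cla}

\begin{proof}[Proof of Claim \ref{cla:node}]
The smooth case is clear. In the other cases let $O$ be the local ring of the curve, $\mathfrak n$ its maximal ideal and $\tilde O$ its normalization. The Lagrangian ideals are the images of the ideals $bM$, where $M$ is a fractional ideal with $(O:M)=M$ and $b\in M$. Since $\dim\tilde O/O=1$, any fractional ideal is of the form $fO$ or $f\tilde O$. The duals of these are $f^{-1}O$ and $f^{-1}\mathfrak n$. For a node, the self--dual ones are thus $O$ and $(1,-1)O$. For a cusp, with $\tilde O=\mC\{t\}$, they are $O$ and $t\tilde O$. In both cases the second one meets $O$ along $\mathfrak n$, which contains $b$.
\end{proof}

If $C$ has geometric genus at least $g-1$, it is smooth or its only singularity is a node or an ordinary cusp. By Claim \ref{cla:node}, $F_S$ has at most one point over $\pi$ other than $(Z,\pi)$, and that point lies in $Y_S$. So $\oX_S$ is smooth at $\pi$.

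\begin{cla}\label{cla:deform}
If $C$ has geometric genus at most $g-2$, the pairs $(a,b)$ at the points of $Z$ have deformations $(a_\tau,b_\tau)$ over a polydisc such that, for general $\tau$, the curves $a_\tau=0$ have altogether at least two nodes lying on $b_\tau=0$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:deform}]
Let $u,v$ be local coordinates. If $C$ has two singular points, at each of them we replace $a$ by $a+\tau uv$ and keep $b$.

Otherwise $C$ has a singular point with $\delta$--invariant at least $2$. There we can choose $u,v$ so that
\begin{equation}\label{eq:ab}
a\in(u^2,v)^2,\qquad b\in(u^2,v).
\end{equation}
Indeed, for a double point we may take $a=v^2-u^j$ with $j\geq4$. If $b\notin(u^2,v)$, the quadratic parts of $a$ and $b^2$ would span a space containing a non--degenerate form, and the general curve $C$ would have a node. For a point of multiplicity at least $3$, the generality of $C$ gives $b^2\in\fm^3$, so $b\in\fm^2$. It then suffices to choose coordinates in which $a$ has no term $u^3$.

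By \eqref{eq:ab} we can write $a=a_0v^2+a_1vu^2+a_2u^4$ and $b=b_0v+b_1u^2$. Put $w=u^2-\tau_1^2$ and
$$
a_\tau=(a_0+\tau_2)v^2+a_1vw+(a_2+\tau_2)w^2,\qquad b_\tau=b_0v+b_1w .
$$
For general $(\tau_1,\tau_2)$, the two points $(\pm\tau_1,0)$ are as required.
\end{proof}

In the situation of Claim \ref{cla:deform}, the ideals $(a_\tau,b_\tau^2)$ define a flat deformation of $B_\pi$, with a family of Lagrangian ideals $(b_\tau)$. The Lagrangian ideals which meet $(b_\tau)$ in even codimension form a space which is proper over the polydisc and has central fibre $X_\pi$. Its general fibre has at least two points, since by Claim \ref{cla:node} we can change $(b_\tau)$ at two nodes. If $X_\pi$ were one reduced point, this space would embed in the polydisc near the origin, a contradiction. By Claim \ref{cla:point}, $\oX_S$ is singular at $\pi$.
\end{proof}

\begin{cor}\label{cor:g4}
For $g=4$, the singular points of $\oX_S$ are exactly the images of the pairs $(Z,\pi)\in X_S$ with $Z$ not curvilinear.
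\end{cor}

\begin{proof}
The two nodes in Claim \ref{cla:deform} force $Z$ to have length at least $4$. So for $g=4$ the condition on $C$ follows from the one on $Z$. A scheme of length $3$ is a local complete intersection if and only if it is curvilinear.
\end{proof}

These are the \emph{special planes} of \cite{CV}. So the $210$ points found there are actual singular points of $\oX_S$, and the bound $2$ on their multiplicity in \cite[Thm. 3.4]{CV} is attained. The threefold $X_S$ itself is smooth over them.

\section{The degree}\label{sec:degree}

Let $x,y$ be the Chern roots of $\sU^\vee$. The Schubert classes of $\mG$ are
$$
\sigma_{i-1,j}=\frac{x^iy^j-x^jy^i}{x-y},\qquad g\geq i>j\geq0,
$$
and the same expression is zero in cohomology if $i>g$ and $i>j$. We write $\sigma_j=\sigma_{j,0}=c_j(\sQ)$. We denote by $[s^it^j]f$ the coefficient of $s^it^j$ in a power series $f$. For any integer $g$ and $i,j\geq 0$ we set
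\begin{equation}\label{eq:psi}
\psi_{i,j}(g)=[s^it^j]\ (s-t)(1+s)^{g-j}(1+t)^{g-i}(1-s-t)^{2(i+j-g)-1},
\end{equation}
and for $0\leq j\leq g$ we set
$$
d_j=2^g-\sum_{i=0}^j\binom{g+1}{i}.
$$

\begin{thm}\label{thm:deg}
The class of $\oX_S$ in $\mG$ is $\sum_{0\leq j<g/2}N_j\,\sigma_{n-j,j}$, where
$$
N_j=2^{g-2}\big(d_j+\psi_{g-j,j}(g)\big).
$$
The degree of $\oX_S$ is given by \eqref{eq:degree}.
\end{thm}

The first cases are the following.
$$
\begin{array}{c|l|r}
g&\text{class of }\oX_S&\text{degree}\\ \hline
3&28\,\sigma_2+12\,\sigma_{1,1}&40\\
4&120\,\sigma_3+84\,\sigma_{2,1}&288\\
5&496\,\sigma_4+448\,\sigma_{3,1}+184\,\sigma_{2,2}&2208\\
6&2016\,\sigma_5+2160\,\sigma_{4,1}+1440\,\sigma_{3,2}&17856
\end{array}
$$
Until the end of the proof, $N_j$ denotes the coefficient of $\sigma_{n-j,j}$ in $\spn_*[X_S]=[\oX_S]$. We compute $\spn_*([X_S]-[Y_S])$ in \S\ref{ssec:diff}, the numbers $N_0$ and $N_1$ in \S\ref{ssec:two}, and $\spn_*([X_S]+[Y_S])$ in \S\ref{ssec:sum}.

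\subsection{Schubert cycle computations}
If $\Phi$ is a symmetric polynomial in $x,y$, the coefficient of $\sigma_{i-1,j}$ in $\Phi$ is $[x^iy^j](x-y)\Phi$. The classes $\sigma_{n-j,j}$, for $0\leq j<g/2$, form an orthonormal basis of the middle cohomology of $\mG$, and
$$
h^n\cdot\sigma_{n-j,j}=\binom nj-\binom n{j-1}=\binom nj-\binom n{g-j}.
$$
Since $(x-y)\Phi$ is antisymmetric, for $\Phi$ homogeneous of degree $n$ we get
\begin{equation}\label{eq:degphi}
h^n\cdot\Phi=\sum_{j=0}^n\binom nj\,[x^{g-j}y^j]\,(x-y)\Phi .
\end{equation}

\subsection{The difference of the two classes}\label{ssec:diff}

\begin{prop}\label{prop:diff}
One has
$$
\spn_*\big([X_S]-[Y_S]\big)=2^n\sum_{j=0}^n2^jh^{n-j}\sigma_j=2^n\sum_{0\leq j<g/2}d_j\,\sigma_{n-j,j}.
$$
\end{prop}

\begin{proof}
Put $\sL=\det\sJ^\vee$ on $W$.

\begin{cla}\label{cla:push}
The natural map $\bigwedge^n\sA^\vee\to\spn_*\sL$ is an isomorphism, and $R^i\spn_*\sL=0$ for $i>0$.
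\end{cla}

\begin{proof}[Proof of Claim \ref{cla:push}]
By Lemma \ref{lem:mumford}, off a subset of codimension two of $\mG$ the scheme $B_\pi$ has at least $2n-1$ points. There $\sB$ is, locally in the analytic topology, a disjoint union of covers of degree at most $2$. Accordingly $W$ is a union of products of relative Hilbert schemes of these covers, and $\bigwedge^n\sA^\vee$ splits in the same way. The only non--trivial factor is the Hilbert scheme of one point of a double cover. It is a relative divisor of degree $2$ in a $\mP^1$--bundle, and the restriction of linear forms to it is bijective. So our map is an isomorphism in codimension one. Its source is locally free and its target is torsion free, hence it is an isomorphism.

Suppose that some higher direct image is non--zero. Let $T$ be a component of the union of their supports, let $c$ be its codimension, and let $d\geq1$ be the dimension of the fibre of $\spn$ over a general $\pi\in T$. Let $\nu_1,\ldots,\nu_\ell$ be the lengths of $B_\pi$ at its points. By Lemma \ref{lem:mumford} we have $c\geq2n-\ell=\sum(\nu_i-1)$. Linkage exchanges the subschemes of lengths $j$ and $\nu_i-j$ of the $i$--th piece. So by \cite{Br} each of these families has dimension at most $\max(0,\nu_i/2-1)$. Hence
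$$
2d\leq\sum\max(0,\nu_i-2)<c .
$$

Let $R$ be the localization of $R\spn_*\sL$ at the generic point of $T$. It has no cohomology in degrees greater than $d$. By Lemma \ref{lem:W}, $\omega_{W/\mG}$ and $\sL^2$ differ by a line bundle coming from $\mG$. So Grothendieck duality gives $R^\vee\cong R$. The module $H^0(R)$ is free. The complex $\tau_{\geq1}R$ is non--zero and has cohomology of finite length in degrees between $1$ and $d$. Its dual is therefore non--zero in some degree $i\geq c-d>d$. As $i\geq 2$, we get $H^i(R^\vee)\neq0$, a contradiction.
\end{proof}

The Hodge star operator of a $2n$--dimensional quadratic space $A$ can be normalized to an involution of $\bigwedge^nA$. It sends $\bigwedge^nJ$ to $\bigwedge^nJ^\perp$ for each $n$--dimensional $J\subset A$. It is unique up to sign, it does not change when the form is rescaled, and it acts with opposite signs on the lines corresponding to the two families of Lagrangian subspaces. So there is a well defined involution $*$ of $\bigwedge^n\sA$ which acts on $\bigwedge^nJ$, for $J\subset \sA_\pi$ Lagrangian, as $(-1)^{\dim J\cap\sQ_\pi}$. It induces $\beta$ on $W\subset\mP(\bigwedge^n\sA)$, and it lifts $\beta$ to $\sL$, with sign $+1$ over $X_S$ and $-1$ over $Y_S$. The isomorphism of Claim \ref{cla:push} is equivariant.

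For a bundle with an involution, let $\tr$ denote the difference of its two eigenbundles in K--theory. Let $\mathcal K$ be the conormal bundle of $F_S$ in $W$, and let $\epsilon$ be $1$ on $X_S$ and $-1$ on $Y_S$. The Lefschetz--Riemann--Roch formula \cite{BFQ} for $\spn$ and Claim \ref{cla:push} give, in $K(\mG)\otimes\mathbb Q$,
$$
\tr\big(\textstyle\bigwedge^n\sA^\vee\big)=(\spn|_{F_S})_!\left(\dfrac{\epsilon\cdot\sL|_{F_S}}{\sum_i\bigwedge^i\mathcal K}\right).
$$
The denominator has rank $2^n$. Taking Chern characters in codimension $n$, we find
\begin{equation}\label{eq:lef}
\ch_n\tr\big(\textstyle\bigwedge^n\sA^\vee\big)=2^{-n}\,\spn_*\big([X_S]-[Y_S]\big).
\end{equation}

To compute the left hand side we pull back to an affine bundle over the flag bundle of $\sQ$, which is injective in cohomology. We may then assume that $\sQ=\bigoplus Q_i$ is a sum of line bundles, and that it has a Lagrangian complement $\bigoplus Q_i'$, with $Q_i'=Q_i^\vee\otimes\det\sU$. The involution $*$ permutes the $\binom{2n}n$ coordinate lines of $\bigwedge^n\sA$. The lines which it preserves come from choosing either $Q_i$ or $Q_i'$ for each $i$, and each choice of $Q_i$ contributes a sign $-1$. With $r_i=c_1(Q_i)$ we obtain
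$$
\ch\tr\big({\textstyle\bigwedge^n}\sA^\vee\big)=\prod_{i=1}^n\big(e^{r_i+h}-e^{-r_i}\big)=\prod_{i=1}^n(2r_i+h)+\text{higher terms}.
$$
With \eqref{eq:lef}, this proves the first equality. Summing two geometric progressions gives
\begin{equation}\label{eq:D}
(x-y)\sum_{j=0}^n2^jh^{n-j}\sigma_j=\frac{2^g(x^{g+1}+y^{g+1})-(x+y)^{g+1}}{x-y}=\sum_{j=0}^gd_jx^{g-j}y^j,
\end{equation}
which proves the second one.
\end{proof}

\subsection{The first two coefficients}\label{ssec:two}

\begin{prop}\label{prop:two}
One has
$$
N_0=2^{g-1}(2^g-1),\qquad N_1=2^{g-2}(2^{g-2}-1)(g+3).
$$
\end{prop}

\begin{proof}
Let $\xi$ be the pull--back to $P$ of the hyperplane class of $|H|$. The push--forward of $\xi^{j+1}$ to $X_S$ is $\sigma_j$. Hence
$$
\xi^g=N_0,\qquad h\cdot\xi^{g-1}=\sigma_1\sigma_{n-1}\cdot[\oX_S]=N_0+N_1 ,
$$
and the value of $N_0$ follows from Theorem \ref{thm:irr}.

Let $\Lambda\subset|H|$ be a general pencil. By Bertini's theorem $D=\varphi^{-1}(\Lambda)$ is a smooth irreducible curve. The locus $k>0$ in $P$ has dimension at most $g-1$, and $k\geq2$ on it. By Lemma \ref{lem:fibre} its image in $|H|$ has dimension at most $g-3$. So $k=0$ along $D$. We have $K_P=K_{X_S}+h-2\xi$, and Proposition \ref{prop:K} gives
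\begin{equation}\label{eq:KD}
\deg K_D=\big(4h+(g-3)\xi\big)\cdot\xi^{g-1}=4N_1+(g+1)N_0 .
\end{equation}

Over the smooth members of $\Lambda$, the curve $D$ coincides with $\sS^-$. An Euler characteristic count shows that the Lefschetz pencil $\Lambda$ has $6g+18$ nodal members. They are irreducible, so each vanishing cycle $\gamma$ is non--zero in $H_1(C,\mZ/2)$. Odd theta--characteristics correspond to the quadratic refinements $q$ of the intersection form with Arf invariant $1$ (see \cite{Mu2}). The transvection in $\gamma$ has order two and moves $q$ exactly when $q(\gamma)=0$. Completing $\gamma$ to a symplectic basis, we see that there are $2r$ such odd forms, where $r=2^{g-2}(2^{g-1}-1)$. So the local monodromy is a product of $r$ disjoint transpositions, and the Riemann--Hurwitz formula gives
$$
\deg K_D=-2N_0+(6g+18)r .
$$
Comparing with \eqref{eq:KD}, we find $4N_1=(g+3)(6r-N_0)$, which is the assertion.
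\end{proof}

\subsection{The sum of the two classes}\label{ssec:sum}

\begin{prop}\label{prop:sum}
One has
$$
\spn_*\big([X_S]+[Y_S]\big)=2^n\sum_{0\leq j<g/2}\psi_{g-j,j}(g)\,\sigma_{n-j,j}.
$$
\end{prop}

\begin{proof}
For a bundle $G$ of rank $m$, put $e_x(G)=\sum_ic_i(G)x^{m-i}$. For $\Sigma$ and $L$ as in \S\ref{ssec:eq}, put
$$
\Phi_m(\Sigma,L)=\int_{\Sigma[m]}e_x(L^{[m]})\,e_y(L^{[m]})\,e_{x+y}(\sN_m(L)).
$$
This is a symmetric homogeneous polynomial of degree $m$ in $x,y$. Read in the cohomology of $\mG$, the polynomial $\Phi_m(S,H)$ is the push--forward from $S[m]\times\mG$ of
$$
c_{2m}(\sU^\vee\otimes H^{[m]})\cdot c_m(\sN_m\otimes\det\sU^\vee).
$$
So Lemmas \ref{lem:W} and \ref{lem:zero} and Proposition \ref{prop:F} give, in $H^*(\mG)$,
\begin{equation}\label{eq:Phi}
\Phi_n(S,H)=\spn_*\big([X_S]+[Y_S]\big),\qquad\Phi_m(S,H)=0\ \text{ for } m>n .
\end{equation}
The vanishing also holds in genus $2$.

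\begin{cla}\label{cla:egl}
There are series $\mathsf A,\mathsf B\in\mathbb Q[[x,y]]$ with constant term $1$ such that, for any K3 surface $\Sigma$ and any $L$ with $L^2=2g-2$, one has $\sum_m2^{-m}\Phi_m(\Sigma,L)=\mathsf A^g\mathsf B$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:egl}]
Let first $\Sigma$ be any smooth projective surface, possibly disconnected. By Lemma \ref{lem:N}, the K--theory class of $\bigwedge^2\sI$ is the second exterior power of the class of $\sI$. By Grothendieck--Riemann--Roch, the coefficients of $\Phi_m$ are then sums of integrals, over products $\Sigma[m]\times\Sigma^r$, of universal polynomials in the Chern classes of the pull--backs of $\sI$, $L$ and $T_\Sigma$. By \cite[Prop. 3.1 and proof of Thm. 4.1]{EGL}, any such integral is a universal polynomial in $L^2$, $L\cdot K_\Sigma$, $K_\Sigma^2$ and $c_2(\Sigma)$.

The series $\sum2^{-m}\Phi_m$ is multiplicative under disjoint unions of surfaces, because $L^{[m]}$ and $\sN_m(L)$ split into direct sums. As in \cite[Thm. 4.2]{EGL}, its logarithm is therefore linear in these four numbers. On a K3 surface only $L^2$ varies.
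\end{proof}

Set $\phi_{i,j}(g)=[x^iy^j](x-y)\mathsf A^g\mathsf B$. By \eqref{eq:Phi}, it suffices to prove that
\begin{equation}\label{eq:goal}
\phi_{i,j}(g)=\psi_{i,j}(g)\quad\text{for all } i,j,g.
\end{equation}

\begin{cla}\label{cla:good}
There are series $\mathsf A',\mathsf B'\in\mathbb Q[[x,y]]$ with constant term $1$ such that $\psi_{i,j}(g)=[x^iy^j](x-y)\mathsf A'^g\mathsf B'$ for all $i,j,g$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:good}]
Put $w=1-s-t$ and make the formal change of variables
$$
x=\frac{s(1+t)}{w^2},\qquad y=\frac{t(1+s)}{w^2}.
$$
Let $\mathsf J$ be the Jacobian determinant of $(\log x,\log y)$ with respect to $(\log s,\log t)$. It is a power series with constant term $1$. The Lagrange--Good formula \cite{Go} says that, for any series $f$,
$$
[x^iy^j]f=[s^it^j]\ f\cdot(s/x)^i(t/y)^j\,\mathsf J .
$$
Since $x-y=(s-t)/w^2$, we can take $\mathsf A'=(1+s)(1+t)/w^2$ and $\mathsf B'=w/\mathsf J$.
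\end{proof}

\begin{cla}\label{cla:values}
Let $i>j$ and $i+j\geq3$. Then $\phi_{i,j}(g)=\psi_{i,j}(g)$ for two distinct values of $g$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:values}]
We use a K3 surface of Picard number one in each genus $g\geq2$. We first check the equality in four situations.

(i) Let $i\leq g<i+j$. Then $\phi_{i,j}(g)=0$ by \eqref{eq:Phi}, applied with $m=i+j-1>n$. Put $l=i+j-g\geq1$. The series in \eqref{eq:psi} is now a polynomial of degree $i+j$, with leading form
$$
-(s-t)\,s^{g-j}t^{g-i}(s+t)^{2l-1}.
$$
So $\psi_{i,j}(g)=-[s^lt^l](s-t)(s+t)^{2l-1}$, which is zero by antisymmetry.

(ii) Let $j=0$ and $g=1$, and take $L=\sO_\Sigma$. For $m\geq1$ the bundle $L^{[m]}$ has a nowhere vanishing section. So $\Phi_m$ is divisible by $y$, and $\phi_{i,0}(1)=0$. Also
$$
\psi_{i,0}(1)=[s^{i-1}](1+s)(1-s)^{2i-3}=0,
$$
because $\binom{2i-3}{i-1}=\binom{2i-3}{i-2}$.

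(iii) Let $j=0$ and $g=i$. By \eqref{eq:Phi} and Propositions \ref{prop:diff} and \ref{prop:two}, we have $\phi_{g,0}(g)=2^{1-n}N_0-d_0=2^g-1$. Also
$$
\psi_{g,0}(g)=[s^{g-1}]\frac{(1+s)^g}{1-s}=2^g-1 .
$$

(iv) Let $j=1$ and $g=i+1$, so that $i=n$. In the same way
$$
\phi_{n,1}(g)=2^{1-n}N_1-d_1=(2^{n-1}-1)(n+4)-(2^{n+1}-n-3)=n2^{n-1}-1 .
$$
Taking first the coefficient of $t$ in \eqref{eq:psi}, we find
\begin{align*}
\psi_{n,1}(g)&=[s^{n-1}]\left(\frac{(1+s)^n}{1-s}+\frac{(1+s)^n}{(1-s)^2}\right)-[s^n]\frac{(1+s)^n}{1-s}\\
&=(2^n-1)+n2^{n-1}-2^n=n2^{n-1}-1 .
\end{align*}

Now if $j\geq2$ we use (i) with $g=i$ and $g=i+1$. If $j=1$ we use (i) with $g=i$, and (iv). If $j=0$ we use (ii) and (iii).
\end{proof}

We prove by induction on $m$ that the homogeneous parts of degree $m$ satisfy $\mathsf A_m=\mathsf A'_m$ and $\mathsf B_m=\mathsf B'_m$. For $m=1$ we have $\sN_1(L)=L^{\otimes2}$ on a K3 surface, so that
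$$
\Phi_1=\int_\Sigma(L+x)(L+y)(2L+x+y)=6(g-1)(x+y).
$$
Hence $\phi_{2,0}(g)=3(g-1)=\psi_{2,0}(g)$, which by antisymmetry settles this case.

Let $m\geq2$ and assume the statement in lower degrees. For $i+j=m+1$ we then have
$$
\phi_{i,j}(g)-\psi_{i,j}(g)=[x^iy^j]\,(x-y)\big(g(\mathsf A_m-\mathsf A'_m)+\mathsf B_m-\mathsf B'_m\big).
$$
This has degree at most one in $g$. If $i>j$ it has two zeros by Claim \ref{cla:values}, so it vanishes identically. Both $\phi_{i,j}$ and $\psi_{i,j}$ are antisymmetric in $(i,j)$, so the same holds for $i\leq j$. This completes the induction and proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
The formula for $N_j$ is the average of Propositions \ref{prop:diff} and \ref{prop:sum}. By \eqref{eq:degphi}, \eqref{eq:D} and \eqref{eq:goal},
$$
\deg(\oX_S)=2^{g-2}\sum_{j=0}^n\binom nj\big(d_j+\psi_{g-j,j}(g)\big).
$$
Vandermonde's identity gives
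$$
\sum_{j=0}^n\binom njd_j=2^{2g-1}-\sum_{l=0}^{g-1}\binom{2g}l=\binom{2g-1}g .
$$
By \eqref{eq:psi}, the sum $\sum_j\binom nj\psi_{g-j,j}(g)$ is the constant term of
$$
\frac{s-t}{1-s-t}\left(1+\frac1s\right)\left(2+\frac{s+t}{st}\right)^n .
$$
The summand $1$ in the middle factor contributes zero, by antisymmetry. The part of total degree zero of what remains is
$$
\sum_{i=0}^n\binom ni2^{n-i}\left(1-\frac ts\right)\frac{(s+t)^{2i}}{(st)^i}.
$$
Since $\binom{2i}i-\binom{2i}{i+1}=\frac1{i+1}\binom{2i}i$, we obtain \eqref{eq:degree}.
\end{proof}

\begin{rmk}\label{rmk:152}
Let $S$ be general of genus $4$. Then $\deg(\oX_S)=120+2N_1$, and \cite[\S 4]{CV} gives $N_1=16$, whereas Proposition \ref{prop:two} gives $N_1=84$. Proposition \ref{prop:diff} confirms the value $84$ independently. Indeed $Y_S$ is the variety of polar planes of the lines on the smooth quadric containing $S$ (see \cite[\S 2]{CV}). It is a $\mP^3$ embedded by quadrics, so it has degree $8$, and a general hyperplane contains none of these planes. Hence its class is $4\sigma_{2,1}$, and $N_1=4+2^3d_1=84$.

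One error in \cite{CV} is in the proof of Claim 4.5, where a plane sextic with six nodes is said to have $72$ bitangents. Such a curve has genus $4$, class $18$ and $36$ flexes, so it has $\binom{17}2-4-36=96$ bitangents.

In conclusion, for $g=4$ the variety $X_S$ is a smooth threefold with ample canonical class, and $K_{X_S}^3=3^3\cdot288=7776$.
\end{rmk}

\end{document}
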